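\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\overline{D}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\xb}{\overline{x}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\et}{\widetilde{e}}
\newcommand{\ft}{\widetilde{f}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\gaf}{\widehat{\mathfrak{g}}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\KLS}{{}^\infty\mathrm{KL}}
\newcommand{\la}{\lambda}
\newcommand{\lah}{\widehat{\lambda}}
\newcommand{\muh}{\widehat{\mu}}
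\newcommand{\Par}{\mathcal{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\vn}{\varnothing}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of $X=K=\KLS$ for symmetric power
Kirillov--Reshetikhin crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $X=K=\KLS$ theorem of Shimozono and of
Lecouvey and Shimozono, which expresses the stable one-dimensional
sums of symmetric power Kirillov--Reshetikhin crystals as Lusztig
$q$-analogues of weight multiplicity. Starting from the type $A$
theorem of Nakayashiki and Yamada, we obtain the coefficientwise
inequality $X\le K$ from the Poincar\'e--Birkhoff--Witt theorem, and
equality at $q=1$ from the Pieri rule. One argument covers all the
nonexceptional families outside type $A$, in every rank that is at
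least the number of tensor factors. It needs no virtual crystals,
splitting maps, insertion algorithms, or branching rules for the
orthogonal and symplectic groups.
\end{abstract}

\section{Introduction}

A one-dimensional (1-d) sum $X$ counts the classical highest weight
vertices of a given weight in a tensor product of
Kirillov--Reshetikhin (KR) crystals, graded by coenergy. For the
symmetric power crystals $B^{1,s}$ of affine type $A$ it is a
Kostka--Foulkes polynomial \cite{NY}. Shimozono and Zabrocki
\cite{SZ} conjectured that in the other nonexceptional types, in
large rank, it is an explicit positive combination $K$ of type $A$
sums. The formula for $K$ depends only on the \emph{kind}
$\dia\in\{(1),(2),(1,1)\}$ of the affine Dynkin diagram.

For symmetric powers, Shimozono \cite{Sh} proved $X=K$ in kinds $(1)$
and $(2)$ by means of virtual crystals, splitting maps, and a
bijection of Delest, Dulucq and Favreau. Lecouvey and Shimozono
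\cite{LS} settled kind $(1,1)$ using splitting maps and the insertion
algorithms of types $C$ and $D$. Extending \cite{Lec1,Lec2}, they also
identified $K$ with a stable Lusztig $q$-analogue $\KLS$. Lecouvey,
Okado and Shimozono \cite{LOS,LOS2} then proved $X=K$ for arbitrary
nonspin KR factors in large rank. Their tools are a crystal
automorphism $\sigma$ reversing the Dynkin diagram, splitting maps,
insertion, and the branching rules from the classical groups to
$GL_n$. Another route passes through rigged configurations and the
$X=M$ theorem \cite{OSa}. Refinements, and analogues for column
crystals, are given in \cite{CKL,GILL}.

This note gives a shorter proof of the theorem for symmetric powers;
we do not treat other KR factors. From \cite{LS,LOS} we take the plan
of regarding $n$ as a second affine node, and of finishing with a
count at $q=1$. In particular Lemma \ref{L:two} is a version, without
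$\sigma$, of \cite[Theorem 8.1]{LOS} and \cite[\S3]{LOS2}. The
technical parts of those proofs are replaced by three observations.
\begin{enumerate}
\item The second grading restricts to the type $A$ coenergy because
of one explicit path in a product of two factors (Lemma \ref{L:A}).
\item Every highest weight vertex can be lowered to a vertex of type
$A$, because the lowering operators of colors other than $n$ never
increase the index of a barred letter (Lemma \ref{L:lower}).
\item No exact branching multiplicity is needed. The upper bound given
by the Poincar\'e--Birkhoff--Witt (PBW) theorem is enough (Lemma
\ref{L:PBW}). Closing an upper bound by a count at $q=1$ is a familiar
device for fusion products; see \cite{AK}.
\end{enumerate}
We do not assume that the 1-d sums stabilize or that they depend only
on the kind. Both facts come out of the proof.

\subsection{Crystal graphs}
We use Kashiwara's tensor convention. On $b\otimes b'$ the operator
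$\et_i$ acts on the left factor exactly when $\vp_i(b)\ge\ve_i(b')$,
and $\ft_i$ acts on the left factor exactly when $\vp_i(b)>\ve_i(b')$.
Hence
\begin{align}
\ve_i(b\otimes b')=0 &\iff \ve_i(b)=0\text{ and }\ve_i(b')\le\vp_i(b),
\label{E:high}\\
\vp_i(b\otimes b')=0 &\iff \vp_i(b')=0\text{ and }\vp_i(b)\le\ve_i(b').
\label{E:low}
\end{align}
For a set $S$ of colors, an $S$-component is a connected component for
the arrows with colors in $S$. A vertex is $S$-highest if $\ve_i$
vanishes on it for all $i\in S$, and $S$-lowest if $\vp_i$ does.

\subsection{Partitions and weights}
Weights are written in the standard basis $\ep_1,\dots,\ep_n$, and
$|\beta|$ is the sum of the coordinates of $\beta$. For a crystal
vertex $b$ we put $|b|=|\wt(b)|$. The simple roots of $A_{n-1}$ are
$\alpha_i=\ep_i-\ep_{i+1}$ for $1\le i<n$. In types $B_n$, $C_n$,
$D_n$ one adds $\alpha_n=\ep_n$, $2\ep_n$, $\ep_{n-1}+\ep_n$
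respectively. The simple coroots are denoted $h_i$.

Let $\Par_m$ be the set of partitions with at most $m$ parts. Let
$\Par_m^\dia$ consist of all of them for $\dia=(1)$, of those with
even rows for $\dia=(2)$, of those with even columns for $\dia=(1,1)$,
and of the empty partition for $\dia=\vn$. Put
\[
T_{(1)}=\Z_{\ge0},\qquad T_{(2)}=2\Z_{\ge0},\qquad T_{(1,1)}=\{0\},
\qquad g_\dia(z)=\sum_{t\in T_\dia}z^t .
\]
For $\dia\ne\vn$, Littlewood's product formulas
\cite[I.5, Examples 4 and 5]{Mac} state that
\begin{equation}\label{E:Theta}
\Theta^\dia(z_1,\dots,z_m):=\sum_{\gamma\in\Par_m^\dia}
s_\gamma(z_1,\dots,z_m)
=\prod_{i}g_\dia(z_i)\prod_{i<j}\frac1{1-z_iz_j}.
\end{equation}
We set $\Theta^\vn=1$. We write $c^\nu_{\la\gamma}$ for a
Littlewood--Richardson coefficient, $K_{\nu,\mu}(q)$ for a
Kostka--Foulkes polynomial, and $[z^\beta]f$ for the coefficient of
$z^\beta$ in $f$.

\subsection{Affine algebras, KR crystals, and 1-d sums}
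\label{S:affine}
Outside type $A$ there are nine nonexceptional families of affine
algebras $\gaf$ with a chosen node $0$. The nodes are
$0,1,\dots,n$, and $J=\{1,\dots,n\}$ is the diagram of a classical
subalgebra $\gf$. The table lists the families together with the
classical part of $\alpha_0$. A dagger means that the nodes are
relabeled by $i\mapsto n-i$.\footnote{The names are those of
\cite{OSS}. The list of kinds in \cite{LS} interchanges the names
$A_{2n}^{(2)}$ and $A_{2n}^{(2)\dagger}$, but describes the same
diagrams.}
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|ccc|c|c|}\hline
\text{kind }\dia & \gf=B_n & \gf=C_n & \gf=D_n & \alpha_0 & d\\ \hline
(1) & D_{n+1}^{(2)} & A_{2n}^{(2)} & B_n^{(1)\dagger} & -\ep_1 & 2\\
(2) & A_{2n}^{(2)\dagger} & C_n^{(1)} & A_{2n-1}^{(2)\dagger}
& -2\ep_1 & 1\\
(1,1) & B_n^{(1)} & A_{2n-1}^{(2)} & D_n^{(1)} & -\ep_1-\ep_2 & 1\\
\hline
\end{array}
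\]
As usual $n\ge2$, $n\ge3$ or $n\ge4$ according as the diagram has
zero, one or two forks. In every case $|\alpha_0|=-2/d$.

Let $B_s$ be the KR crystal $B^{1,s}$. For a daggered family this
means the crystal of the undaggered family with its colors relabeled.
It is the crystal basis of a finite-dimensional $U'_q(\gaf)$-module
\cite{KMN2,KKM,OS,FOS}, and is described in Section \ref{S:crystals}.
Its $J$-highest vertices are written $1^{s-t}$, where $t\in T_\dia$
and $t\le s$. The vertex $1^{s-t}$ has weight $(s-t)\ep_1$, and the
coenergy $\Db_{B_s}$ equals $t/2$ on its $J$-component. The crystal
$B_0$ is a single vertex.

We recall the definitions of \cite{KMN,NY,HKOTT} in the normalization
of \cite{LS}. There is a unique affine crystal isomorphism
$R:B_l\otimes B_k\to B_k\otimes B_l$. Write
$R(b_1\otimes b_2)=b_2'\otimes b_1'$. The local coenergy $\Hb$ is the
unique function on $B_l\otimes B_k$ that is constant on
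$J$-components, vanishes at $1^l\otimes1^k$, and satisfies
\begin{equation}\label{E:H}
\Hb(\et_0(b_1\otimes b_2))=\Hb(b_1\otimes b_2)+\frac{\chi-\chi'}{d}.
\end{equation}
Here $\chi$ is $1$ if $\et_0$ acts on the factor $b_2$ of
$b_1\otimes b_2$, and $\chi'$ is $1$ if it acts on the factor $b_2'$
of $b_2'\otimes b_1'$; otherwise they are $0$.\footnote{This is the
sign used in \cite{LOS}. It yields the values of $\Hb$ listed in
\cite{LS}, although the rule displayed in the arXiv version of
\cite{LS} has the opposite sign.}

For $\mu\in\Z_{\ge0}^m$ let
$B_\mu=B_{\mu_1}\otimes\dots\otimes B_{\mu_m}$. Given
$b=b_1\otimes\dots\otimes b_m\in B_\mu$, move the $j$-th factor to the
left by successive applications of $R$, and let $b_j^{(i)}$ be its
value when it reaches position $i\le j$. Thus $b_j^{(j)}=b_j$. The
coenergy and the 1-d sum are
\begin{equation}\label{E:D}
\Db(b)=\sum_{i<j}\Hb(b_i\otimes b_j^{(i+1)})
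+\sum_j\Db_{B_{\mu_j}}(b_j^{(1)}),
\qquad
\Xb_{\la,\mu}(q)=\sum_{b\in F_{\la,\mu}}q^{\Db(b)},
\end{equation}
where $F_{\la,\mu}$ is the set of $J$-highest vertices of weight $\la$
in $B_\mu$.

\subsection{The 1-d sums of type $A$}
The family $A_{n-1}^{(1)}$ has kind $\vn$. Its crystal $B_s^A$
consists of the multisets of $s$ letters from $\{1,\dots,n\}$, and its
classical colors are $J^A=\{1,\dots,n-1\}$. The $J^A$-highest vertices
of $B_l^A\otimes B_k^A$ are
\[
v_{l,k;a}=1^l\otimes 1^{k-a}2^a,\qquad 0\le a\le\min(l,k).
\]
Their weights are distinct, so there is only one $J^A$-isomorphism
$R^A:B_l^A\otimes B_k^A\to B_k^A\otimes B_l^A$. The local coenergy
$\Hb^A$ equals $a$ on the component of $v_{l,k;a}$, and single factors
have coenergy $0$. These data define $\Db^A$ on $B_\mu^A$ and the sums
$\Xb^A_{\nu,\mu}(q)$ by \eqref{E:D}. As in all the earlier proofs, we
use the theorem of Nakayashiki and Yamada \cite{NY}: for
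$\nu,\mu\in\Par_m$ and $n\ge m$,
\begin{equation}\label{E:NY}
\Xb^A_{\nu,\mu}(q)=\Kb_{\nu,\mu}(q):=q^{\|\mu\|}K_{\nu,\mu}(q^{-1}),
\qquad \|\mu\|=\sum_i(i-1)\mu_i .
\end{equation}

\subsection{$X=K$}
For $\la,\mu\in\Par_m$ the $K$-polynomial of \cite{SZ} is
\begin{equation}\label{E:K}
\Kb^\dia_{\la,\mu}(q)=q^{(|\mu|-|\la|)/2}\sum_{\nu\in\Par_m}
\Kb_{\nu,\mu}(q)\sum_{\gamma\in\Par_m^\dia}c^\nu_{\la\gamma}.
\end{equation}

\begin{theorem}[$X=K$]\label{T:XK}
Let $\la,\mu\in\Par_m$. For every nonexceptional family of kind
$\dia\in\{\vn,(1),(2),(1,1)\}$ and every rank $n\ge m$,
\[
\Xb_{\la,\mu}(q)=\Kb^\dia_{\la,\mu}(q).
\]
\end{theorem}

So the left side depends only on the kind. It is the stable 1-d sum
$\Xb^\dia_{\la,\mu}(q)$. For $\dia=\vn$ the theorem is \eqref{E:NY}.
The other three kinds are treated together in Sections
\ref{S:gradings} and \ref{S:XK}.

\subsection{Lusztig $q$-analogues and $K=\KLS$}
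Let $\gf_n^\dia$ be of type $A_{n-1}$, $B_n$, $C_n$, $D_n$ for
$\dia=\vn,(1),(2),(1,1)$ respectively. Denote its positive roots by
$R^+$, their half-sum by $\rho$, and its Weyl group by $W$. Put
$L(\alpha)=\frac12$ for the short roots of $B_n$, and $L(\alpha)=1$ in
all other cases. Lusztig's $q$-analogue \cite{Lu}, with the parameters
$L$ chosen in \cite{LS}, is
\begin{equation}\label{E:KL}
\KL^{\dia}_{\xi,\eta}(q)=\sum_{w\in W}(-1)^{\ell(w)}\,
[z^{w(\xi+\rho)-(\eta+\rho)}]
\prod_{\alpha\in R^+}\frac1{1-q^{L(\alpha)}z^\alpha}.
\end{equation}
Restricting the sum to $S_n\subset W$ defines the stable polynomial
$\KLS^\dia_{\xi,\eta}(q)$. For $\dia=\vn$ and partitions $\xi,\eta$,
both equal $K_{\xi,\eta}(q)$ \cite[III.6, Example 4]{Mac}.

Let $\la,\mu\in\Par_m$ be padded with zeros to length $n\ge m$. Choose
an integer $M\ge\max\bigl(\la_1,\,\mu_1,\,\la_1+(|\mu|-|\la|)/2\bigr)$
and put
\[
\lah=(M-\la_n,\dots,M-\la_1),\qquad \muh=(M-\mu_n,\dots,M-\mu_1).
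\]

\begin{theorem}[$K=\KLS$]\label{T:KKL}
For each of the four kinds,
\[
\Kb^\dia_{\la,\mu}(q)
=q^{\|\mu\|+|\mu|-|\la|}\;\KLS^\dia_{\lah,\muh}(q^{-1})
=q^{\|\mu\|+|\mu|-|\la|}\;\KL^\dia_{\lah,\muh}(q^{-1}).
\]
\end{theorem}

This is proved in Section \ref{S:KKL}. The two theorems together give
the following.

\begin{corollary}[$X=\KLS$]
$\Xb^\dia_{\la,\mu}(q)=q^{\|\mu\|+|\mu|-|\la|}\,
\KL^\dia_{\lah,\muh}(q^{-1})$.
\end{corollary}

\section{The crystals and their two gradings}\label{S:gradings}

In this section and the next, $\gaf$ is any of the nine families of
Section \ref{S:affine}. Put $J^\dagger=\{0,1,\dots,n-1\}$ and
$a_+=\max(a,0)$.

\subsection{Description of $B_s$}\label{S:crystals}
The following rules are collected in \cite[\S\S2.6--2.7]{OSS}. A
vertex of $B_s$ is a multiset of $s-t$ letters, where $t\in T_\dia$ is
called the number of \emph{vacancies}. The letters are $1,\dots,n$,
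$\overline{1},\dots,\overline{n}$ and, for $\gf=B_n$ only, $\circ$.
Their multiplicities are denoted $x_i$, $\xb_i$, $x_\circ$. One
requires $x_\circ\le1$, and also $x_n\xb_n=0$ if $\gf=D_n$. The weight
is $\sum_i(x_i-\xb_i)\ep_i$. An operator is undefined when the move
described below is impossible within $B_s$.

For $1\le i<n$, the operator $\ft_i$ changes one $\overline{i+1}$ into
$\overline{i}$ if $\xb_{i+1}>x_{i+1}$, and one $i$ into $i+1$
otherwise. Thus
\begin{equation}\label{E:i}
\vp_i=x_i+(\xb_{i+1}-x_{i+1})_+,\qquad
\ve_i=\xb_i+(x_{i+1}-\xb_{i+1})_+ .
\end{equation}

The operator $\ft_n$ depends only on $\gf$. For $C_n$ it makes the
change $n\to\overline n$. For $B_n$ it makes $\circ\to\overline n$ if
$x_\circ=1$, and $n\to\circ$ otherwise. For $D_n$ it makes
$n\to\overline{n-1}$ if $x_n>0$, and $n-1\to\overline n$ otherwise.
Thus
\begin{equation}\label{E:n}
\ve_n=2\xb_n+x_\circ\ \ (B_n),\qquad
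\ve_n=\xb_n\ \ (C_n),\qquad
\ve_n=\xb_{n-1}+\xb_n\ \ (D_n).
\end{equation}

The operator $\ft_0$ depends only on the kind. In kind $(1)$ it
deletes a $\overline1$ if $\xb_1>x_1$, and inserts a $1$ otherwise. In
kind $(2)$ it makes this move twice. In kind $(1,1)$ it makes
$\overline2\to1$ if $\xb_2>x_2$, and $\overline1\to2$ otherwise. Thus
\begin{equation}\label{E:0}
\begin{aligned}
\vp_0&=d\bigl(\tfrac t2+(\xb_1-x_1)_+\bigr), &
\ve_0&=d\bigl(\tfrac t2+(x_1-\xb_1)_+\bigr) &&\text{for }\dia=(1),(2),\\
\vp_0&=\xb_1+(\xb_2-x_2)_+, &
\ve_0&=x_1+(x_2-\xb_2)_+ &&\text{for }\dia=(1,1).
\end{aligned}
\end{equation}

The vertices $b\in B_s$ with $|b|=s$ are those with no vacancies and
only letters from $\{1,\dots,n\}$. They form a copy of the
$J^A$-crystal $B_s^A$. So we may write
$B_\mu^A=\{b\in B_\mu : |b|=|\mu|\}$.

\begin{remark}
The families $B_n^{(1)\dagger}$ and $A_{2n-1}^{(2)\dagger}$ are not
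listed in \cite{OSS}. They obey the same rules, because the rules are
symmetric under reversal of the diagram. To see this, encode a vertex
by its weight $(w_1,\dots,w_n)$ and the numbers $p_0=t$,
$p_i=2\min(x_i,\xb_i)$ for $0<i<n$, and
$p_n=2\min(x_n,\xb_n)+x_\circ$. The constraints are that
$\sum|w_i|+\sum p_i=s$, that $p_1,\dots,p_{n-1}\in2\Z_{\ge0}$, and
that for $i=0,n$ the number $p_i$ lies in $\Z_{\ge0}$, $2\Z_{\ge0}$ or
$\{0\}$ according as $\alpha_i$ has squared length $1$, $4$ or $2$.
The operator $\ft_i$ subtracts $\alpha_i$ from the weight and restores
the sum $s$ by changing $p_i$ alone, provided the new value is
nonnegative. At a fork, $\ft_0$ changes $p_1$ instead, and $\ft_n$
changes $p_{n-1}$. This description is preserved by the reversal
$w_i\mapsto-w_{n+1-i}$, $p_i\mapsto p_{n-i}$.
\end{remark}

\subsection{The second grading}
With $R(b_1\otimes b_2)=b_2'\otimes b_1'$ as before, define
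\[
\Ht(b_1\otimes b_2)=\Hb(b_1\otimes b_2)+\frac{|b_2|-|b_2'|}{2},
\qquad
\Dt(b)=\sum_{i<j}\Ht(b_i\otimes b_j^{(i+1)})\quad(b\in B_\mu).
\]

\begin{lemma}\label{L:two}
The functions $\Ht$ and $\Dt$ are constant on $J^\dagger$-components.
For $b\in F_{\la,\mu}$,
\[
\Db(b)=\Dt(b)+\frac{|\mu|-|\la|}{2}.
\]
\end{lemma}

\begin{proof}
Arrows with colors in $J^A$ change none of $\Hb$, $|b_2|$, $|b_2'|$.
Since $|\alpha_0|=-2/d$, the operator $\et_0$ changes
$(|b_2|-|b_2'|)/2$ by $-(\chi-\chi')/d$, which cancels the change
\eqref{E:H} in $\Hb$. So $\Ht$ is constant on $J^\dagger$-components.
Each summand of $\Dt$ is the value of $\Ht$ on two adjacent factors of
the image of $b$ under an affine crystal isomorphism. An operator
$\et_k$ either leaves such a pair alone or acts on it by $\et_k$. So
$\Dt$ is constant on $J^\dagger$-components too.

The $(i,j)$ summand of $\Dt$ exceeds $\Hb(b_i\otimes b_j^{(i+1)})$ by
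$(|b_j^{(i+1)}|-|b_j^{(i)}|)/2$. These differences telescope in $i$,
so
\[
\Dt(b)=\sum_{i<j}\Hb(b_i\otimes b_j^{(i+1)})
+\sum_j\frac{|b_j|-|b_j^{(1)}|}{2}.
\]
Let $b\in F_{\la,\mu}$. Then $b_j^{(1)}$ is the first factor of a
$J$-highest vertex, so it is $J$-highest by \eqref{E:high}. Hence
$\Db_{B_{\mu_j}}(b_j^{(1)})=(\mu_j-|b_j^{(1)}|)/2$. Comparing with
\eqref{E:D} gives
$\Db(b)-\Dt(b)=\sum_j(\mu_j-|b_j|)/2=(|\mu|-|\la|)/2$.
\end{proof}

\subsection{Restriction to type $A$}

\begin{lemma}\label{L:A}
On $B_\mu^A$ we have $\Dt=\Db^A$.
\end{lemma}

\begin{proof}
Since $R$ preserves weights, it restricts to a $J^A$-isomorphism
$B_l^A\otimes B_k^A\to B_k^A\otimes B_l^A$, which must be $R^A$. In
particular $R(v_{l,k;a})=v_{k,l;a}$, and $\Ht=\Hb$ on
$B_l^A\otimes B_k^A$. It remains to show that $\Hb(v_{l,k;a})=a$.

The operators $\ft_2,\dots,\ft_n$ ignore the letter $1$, so on these
vertices they act on the right factor. A suitable sequence of them
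turns $2^a$ into $\overline2^{\,a}$. Applying it to $v_{l,k;a}$ and to
$v_{k,l;a}$, we find that $y=1^l\otimes1^{k-a}\overline2^{\,a}$
satisfies
\[
\Hb(y)=\Hb(v_{l,k;a}),\qquad R(y)=1^k\otimes1^{l-a}\overline2^{\,a}.
\]
Therefore $\Ht(y)=\Hb(v_{l,k;a})+((k-2a)-k)/2=\Hb(v_{l,k;a})-a$.

On the other hand
$\ft_1^{\,l+k}(y)=2^l\otimes2^{k-a}\overline1^{\,a}$. As
$\vp_0(2^l)=\vp_1(2^l)=0$, further operators $\ft_0$ and $\ft_1$ act
on the right factor. They turn $\overline1^{\,a}$ into $2^a$: use
$\ft_0^{\,a}$ in kind $(1,1)$, and $\ft_1^{\,a}\ft_0^{\,da}$ in the
other kinds. We arrive at
$2^l\otimes2^k=\ft_1^{\,l+k}(1^l\otimes1^k)$. By Lemma \ref{L:two},
$\Ht(y)=\Ht(1^l\otimes1^k)=0$.
\end{proof}

\section{Proof of $X=K$}\label{S:XK}

Fix $m\le n$ and $\la\in\Par_m$.

\subsection{Highest weight vertices and the case $q=1$}
Highest weight vertices are encoded by semistandard oscillating
tableaux, as in \cite{Sh,CKL}. The enumeration of such tableaux is
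classical (compare \cite{Su}), and we include the argument.

\begin{lemma}\label{L:count}
Let $\mu\in\Z_{\ge0}^m$.
\begin{enumerate}
\item If $b_1\otimes\dots\otimes b_m\in F_{\la,\mu}$, then $b_j$
contains neither $\circ$ nor any $\overline p$ with $p\ge j$.
\item The cardinality of $F_{\la,\mu}$ is
$[z^\mu]\,s_\la(z_1,\dots,z_m)\,\Theta^\dia(z_1,\dots,z_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\in B_\mu$ have weight $\la$, and put
$\la^j=\wt(b_1\otimes\dots\otimes b_j)$. By \eqref{E:high}, $b$ is
$J$-highest if and only if
\begin{equation}\label{E:cond}
\ve_i(b_j)\le\langle h_i,\la^{j-1}\rangle
\qquad\text{for all $i\in J$ and $1\le j\le m$.}
\end{equation}
Suppose inductively that $\la^{j-1}\in\Par_{j-1}$, so that
$\la^{j-1}_n=0$. Let $x=(x_i)$ and $\xb=(\xb_i)$ be the multiplicities
in $b_j$, and put $\kappa^j=\la^{j-1}-\xb=\la^j-x$. By \eqref{E:i},
condition \eqref{E:cond} for $i<n$ reads
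\[
\kappa^j_i\ge\max(\la^{j-1}_{i+1},\la^j_{i+1}).
\]
Given these inequalities, the condition for $i=n$ amounts to
$\xb_n=x_\circ=0$. For $B_n$ and $C_n$ this is immediate from
\eqref{E:n}. For $D_n$ the condition is
$\xb_{n-1}+\xb_n\le\la^{j-1}_{n-1}$. It forces $\xb_n=0$ if $j<n$. If
$j=n$, then $\xb_n=0$ anyway, since $x_n-\xb_n=\la_n\ge0$ and
$x_n\xb_n=0$. Conversely, when $\xb_n=0$ it follows from the condition
for $i=n-1$.

So the conditions on $b_j$ say that $x_\circ=0$, that $\kappa^j$ is a
partition, and that $\la^{j-1}/\kappa^j$ and $\la^j/\kappa^j$ are
horizontal strips. In particular $\la^j\in\Par_j$, which continues the
induction, and $\xb_p=0$ for $p\ge j$, which proves (1).

We have also shown that $F_{\la,\mu}$ is in bijection with the chains
of horizontal strips
\[
\vn=\la^0\supset\kappa^1\subset\la^1\supset\kappa^2\subset\dots
\supset\kappa^m\subset\la^m=\la
\]
such that $\mu_j-|\la^{j-1}/\kappa^j|-|\la^j/\kappa^j|\in T_\dia$ for
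all $j$. Let $G_\la(z_1,\dots,z_m)=\sum_\mu\#F_{\la,\mu}\,z^\mu$ and
$z'=(z_1,\dots,z_{m-1})$. By induction on $m$, starting from the
trivial case $m=0$, we may assume that
$G_\tau(z')=s_\tau(z')\Theta^\dia(z')$. Summing over horizontal strips
$\la/\kappa$ and $\tau/\kappa$, we get
\begin{align*}
G_\la(z',z_m)&=g_\dia(z_m)\,\Theta^\dia(z')\sum_\kappa z_m^{|\la/\kappa|}
\sum_\tau z_m^{|\tau/\kappa|}s_\tau(z')\\
&=g_\dia(z_m)\,\Theta^\dia(z')\prod_{i<m}\frac1{1-z_iz_m}
\sum_\kappa z_m^{|\la/\kappa|}s_\kappa(z')
=\Theta^\dia(z',z_m)\,s_\la(z',z_m).
\end{align*}
The second equality is the Pieri rule. The third uses \eqref{E:Theta}
and the tableau expansion of $s_\la$.
\end{proof}

\subsection{Lowering to type $A$}
From now on $\mu\in\Par_m$. Let $\gf^\dagger$ be the simple Lie
algebra with simple roots $\alpha_0,\dots,\alpha_{n-1}$. Because
$B_\mu$ is the crystal basis of a finite-dimensional module, each of
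its $J^\dagger$-components is the crystal of an irreducible
finite-dimensional $\gf^\dagger$-module. In particular each has a
unique $J^\dagger$-lowest vertex.

\begin{lemma}\label{L:lower}
If a $J^\dagger$-component meets $F_{\la,\mu}$, then its lowest vertex
lies in $B_\mu^A$.
\end{lemma}

\begin{proof}
The lowest vertex $b_1\otimes\dots\otimes b_m$ is reached from an
element of $F_{\la,\mu}$ by operators $\ft_i$ with $i<n$. These never
create $\circ$, and they create a barred letter only by the move
$\overline{i+1}\to\overline i$. By Lemma \ref{L:count}(1), therefore,
\begin{equation}\label{E:letters}
\text{$b_j$ contains neither $\circ$ nor any $\overline p$ with $p\ge j$.}
\end{equation}
We show by descending induction on $j$ that $b_j$ has no vacancies and
only letters from $\{j,\dots,n\}$. For $j=1$ in kind $(1,1)$ this is
\eqref{E:letters}, since that kind has no vacancies. In all other
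cases the induction hypothesis, with \eqref{E:i} and \eqref{E:0},
gives $\ve_i(b_k)=0$ for $0\le i<j<k$. Then \eqref{E:high} and
\eqref{E:low} give $\vp_i(b_j)=0$ for $0\le i<j$. By \eqref{E:i} and
\eqref{E:0} again, $b_j$ has no vacancies and satisfies
$\xb_i\le x_i=0$ for $1\le i<j$. The remaining barred letters and
$\circ$ are excluded by \eqref{E:letters}.
\end{proof}

\subsection{The upper bound}
Let $\Gamma$ be a $J^\dagger$-component whose lowest vertex lies in
$B_\mu^A$. The $J^A$-component of that vertex is contained in
$\Gamma\cap B_\mu^A$. Let $u_\Gamma$ be its $J^A$-highest vertex. By
the Pieri rule the weight of $u_\Gamma$ lies in $\Par_m$.

\begin{lemma}\label{L:PBW}
If $\wt(u_\Gamma)=\nu$, then $\Gamma$ contains at most
$\sum_{\gamma\in\Par_m^\dia}c^\nu_{\la\gamma}$ vertices of
$F_{\la,\mu}$.
\end{lemma}

\begin{proof}
Write $\gf^\dagger=\uf^-\oplus\gl_n\oplus\uf$, where $\gl_n$ is the
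Levi subalgebra for $J^A$ and $\uf$ is spanned by the remaining
positive root vectors. The weights of $\uf$ are the $-\ep_i-\ep_j$
with $i<j$, together with the $-\ep_i$ in kind $(1)$ and the $-2\ep_i$
in kind $(2)$. Let $V_\gamma$ denote the irreducible $\gl_n$-module of
highest weight $\gamma$. By the PBW theorem and \eqref{E:Theta},
\[
U(\uf)\cong S(\uf)\cong\bigoplus_{\gamma\in\Par_n^\dia}V_\gamma^*
\qquad\text{as $\gl_n$-modules.}
\]
Let $V$ be the irreducible $\gf^\dagger$-module with crystal $\Gamma$.
Under $\gl_n$ its lowest weight vector generates a copy of $V_\nu$,
which is killed by $\uf^-$. Hence $V=U(\uf)V_\nu$ is a
$\gl_n$-quotient of $U(\uf)\otimes V_\nu$.

The vertices of $F_{\la,\mu}\cap\Gamma$ are $J^A$-highest of weight
$\la$. So their number is at most the multiplicity of $V_\la$ in $V$,
and this is at most
\[
\sum_{\gamma\in\Par_n^\dia}
\dim\mathrm{Hom}_{\gl_n}(V_\la,V_\gamma^*\otimes V_\nu)
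=\sum_{\gamma\in\Par_n^\dia}c^\nu_{\la\gamma}.
\]
Only partitions $\gamma\subset\nu$ contribute, and they lie in
$\Par_m$.
\end{proof}

\subsection{The proof of Theorem \ref{T:XK} completed}
By Lemma \ref{L:lower}, each $b\in F_{\la,\mu}$ lies in a component
$\Gamma$ as above. Lemmas \ref{L:two} and \ref{L:A} give
\[
\Db(b)-\frac{|\mu|-|\la|}{2}=\Dt(b)=\Dt(u_\Gamma)=\Db^A(u_\Gamma).
\]
Distinct components $\Gamma$ have distinct vertices $u_\Gamma$, and
these are $J^A$-highest vertices of $B_\mu^A$. So Lemma \ref{L:PBW}
and \eqref{E:NY} yield the coefficientwise inequality
\begin{equation}\label{E:ineq}
\Xb_{\la,\mu}(q)\le q^{(|\mu|-|\la|)/2}\sum_{\nu\in\Par_m}
\Xb^A_{\nu,\mu}(q)\sum_{\gamma\in\Par_m^\dia}c^\nu_{\la\gamma}
=\Kb^\dia_{\la,\mu}(q).
\end{equation}
Since $\Kb_{\nu,\mu}(1)=[z^\mu]s_\nu$, the value of the right side at
$q=1$ is $[z^\mu]\,s_\la\Theta^\dia$. By Lemma \ref{L:count}(2) the
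left side has the same value. Hence \eqref{E:ineq} is an equality.
\qed

\section{Proof of $K=\KLS$}\label{S:KKL}

The ideas in this section are those of \cite{Lec1,Lec2,LS}. The
computation is shortened by reversing the weights at the start.

We first show that only $w\in S_n$ contribute to
$\KL^\dia_{\lah,\muh}(q)$. An element $w\in W\setminus S_n$ changes
the sign of at least one coordinate, and of at least two in type
$D_n$. So it negates a coordinate of $\lah+\rho$ that is larger than
$\lah_n=M-\la_1$. All coordinates of $\lah+\rho$ are nonnegative, so
\[
|w(\lah+\rho)-(\muh+\rho)|<|\lah|-|\muh|-2\lah_n
=|\mu|-|\la|-2(M-\la_1)\le0 .
\]
Every positive root has $|\alpha|\ge0$, so the term of $w$ in
\eqref{E:KL} vanishes. Thus
$\KL^\dia_{\lah,\muh}=\KLS^\dia_{\lah,\muh}$.

Let $\delta=(n-1,\dots,1,0)$, and let $w_0\in S_n$ reverse the
coordinates. Modulo multiples of $(1^n)$ we have $\rho\equiv\delta$.
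Also $\lah+\delta=(M+n-1)(1^n)-w_0(\la+\delta)$, and likewise for
$\mu$. Hence for $w\in S_n$,
\[
w(\lah+\rho)-(\muh+\rho)=w_0\bigl(\mu+\delta-w'(\la+\delta)\bigr),
\qquad w'=w_0ww_0 .
\]
By \eqref{E:Theta} and the choice of $L$, reversing the variables
turns the product in \eqref{E:KL} into
$\Delta\cdot\Theta^\dia(q^{1/2}z_1,\dots,q^{1/2}z_n)$, where
$\Delta=\prod_{i<j}(1-qz_j/z_i)^{-1}$. Write
$a_\beta=\sum_{w\in S_n}(-1)^{\ell(w)}z^{w\beta}$. Since
$a_{\la+\delta}s_\gamma=\sum_\nu c^\nu_{\la\gamma}a_{\nu+\delta}$, we
obtain
\begin{align*}
\KLS^\dia_{\lah,\muh}(q)
&=[z^{\mu+\delta}]\,\Delta\,a_{\la+\delta}
\sum_{\gamma\in\Par_n^\dia}q^{|\gamma|/2}s_\gamma\\
&=\sum_{\gamma\in\Par_n^\dia}\ \sum_{\nu\in\Par_n}
q^{|\gamma|/2}c^\nu_{\la\gamma}\,[z^{\mu+\delta}]\,\Delta\,a_{\nu+\delta}.
\end{align*}
Replacing $z$ by $z^{-1}$ in \eqref{E:KL} for type $A_{n-1}$ shows
that $[z^{\mu+\delta}]\,\Delta\,a_{\nu+\delta}=K_{\nu,\mu}(q)$. In a
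nonzero term $\nu$ dominates $\mu$ and contains $\gamma$. So
$\nu,\gamma\in\Par_m$ and $|\gamma|=|\mu|-|\la|$. Therefore
\[
\KLS^\dia_{\lah,\muh}(q)=q^{(|\mu|-|\la|)/2}\sum_{\nu\in\Par_m}
K_{\nu,\mu}(q)\sum_{\gamma\in\Par_m^\dia}c^\nu_{\la\gamma}.
\]
In view of \eqref{E:NY} and \eqref{E:K}, this is Theorem \ref{T:KKL}
with $q$ and $q^{-1}$ exchanged. \qed

\section{A remark and a question}

Equality in \eqref{E:ineq} forces equality in Lemma \ref{L:PBW} for
every $\Gamma$. So $F_{\la,\mu}$ consists of all the $J^A$-highest
vertices of weight $\la$ in these components, and the multiplicity of
$V_\la$ in $V$ is exactly $\sum_\gamma c^\nu_{\la\gamma}$. This
branching rule, an input in \cite{LS,LOS}, is here a consequence.

Lemma \ref{L:lower} depends on writing the vertices of $B^{1,s}$ as
multisets of letters. Is there a similar monotone statistic on
$B^{r,s}$? It might shorten the proof of the general theorem of
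\cite{LOS} in the same way.

\begin{thebibliography}{99}

\bibitem{AK} E. Ardonne and R. Kedem, Fusion products of
Kirillov--Reshetikhin modules and fermionic multiplicity formulas,
J. Algebra 308 (2007), 270--294.

\bibitem{CKL} H. Choi, D. Kim and S. J. Lee, Lusztig $q$-weight
multiplicities and Kirillov--Reshetikhin crystals, arXiv:2412.20757.

\bibitem{FOS} G. Fourier, M. Okado and A. Schilling,
Kirillov--Reshetikhin crystals for nonexceptional types, Adv. Math.
222 (2009), 1080--1116.

\bibitem{GILL} T. Gerber, B. Ion, C. Lecouvey and C. Lenart, Quantized
Howe-type dualities via Koornwinder polynomials and the $X=K$
phenomenon, arXiv:2607.03966.

\bibitem{HKOTT} G. Hatayama, A. Kuniba, M. Okado, T. Takagi and
Z. Tsuboi, Paths, crystals and fermionic formulae, in MathPhys Odyssey
2001, Birkh\"auser, 2002, 205--272.

\bibitem{KKM} S.-J. Kang, M. Kashiwara and K. C. Misra, Crystal bases
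of Verma modules for quantum affine Lie algebras, Compositio Math. 92
(1994), 299--325.

\bibitem{KMN} S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa,
T. Nakashima and A. Nakayashiki, Affine crystals and vertex models,
Internat. J. Modern Phys. A 7, Suppl. 1A (1992), 449--484.

\bibitem{KMN2} S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa,
T. Nakashima and A. Nakayashiki, Perfect crystals of quantum affine
Lie algebras, Duke Math. J. 68 (1992), 499--607.

\bibitem{Lec1} C. Lecouvey, A duality between $q$-multiplicities in
tensor products and $q$-multiplicities of weights for the root systems
$B$, $C$ or $D$, arXiv:math/0407522.

\bibitem{Lec2} C. Lecouvey, Branching rules, Kostka--Foulkes
polynomials and $q$-multiplicities in tensor product for the root
systems $B_n$, $C_n$ and $D_n$, arXiv:math/0412548.

\bibitem{LOS} C. Lecouvey, M. Okado and M. Shimozono, Affine crystals,
one-dimensional sums and parabolic Lusztig $q$-analogues, Math. Z. 271
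(2012), 819--865; arXiv:1002.3715.

\bibitem{LOS2} C. Lecouvey, M. Okado and M. Shimozono, $X=K$ under
review, arXiv:1105.1627.

\bibitem{LS} C. Lecouvey and M. Shimozono, Lusztig's $q$-analogue of
weight multiplicity and one-dimensional sums for affine root systems,
Adv. Math. 208 (2007), 438--466; arXiv:math/0508511.

\bibitem{Lu} G. Lusztig, Singularities, character formulas, and a
$q$-analog of weight multiplicities, Ast\'erisque 101--102 (1983),
208--229.

\bibitem{Mac} I. G. Macdonald, Symmetric functions and Hall
polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{NY} A. Nakayashiki and Y. Yamada, Kostka polynomials and
energy functions in solvable lattice models, Selecta Math. (N.S.) 3
(1997), 547--599.

\bibitem{OSa} M. Okado and R. Sakamoto, Stable rigged configurations
for quantum affine algebras of nonexceptional types, arXiv:1008.0460.

\bibitem{OS} M. Okado and A. Schilling, Existence of
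Kirillov--Reshetikhin crystals for nonexceptional types, Represent.
Theory 12 (2008), 186--207.

\bibitem{OSS} M. Okado, A. Schilling and M. Shimozono, Virtual
crystals and Kleber's algorithm, Comm. Math. Phys. 238 (2003),
187--209; arXiv:math/0209082.

\bibitem{Sh} M. Shimozono, On the $X=M=K$ conjecture,
arXiv:math/0501353.

\bibitem{SZ} M. Shimozono and M. Zabrocki, Deformed universal
characters for classical and affine algebras, J. Algebra 299 (2006),
33--61.

\bibitem{Su} S. Sundaram, The Cauchy identity for $Sp(2n)$, J. Combin.
Theory Ser. A 53 (1990), 209--238.

\end{thebibliography}

\end{document}
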